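\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\myspan}{span}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Flexible Q-nets of arbitrary size in Euclidean 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flexible nets of planar quadrilaterals have been classified for all sizes in isotropic space, but only for $3\times3$ faces in Euclidean space. We classify the Euclidean ones for all sizes, assuming that the faces are convex and that adjacent faces are not coplanar. There are three classes. If no vertex has two pairs of equal or two pairs of supplementary angles, they consist of T-nets, stacks of linear couplings, and nets whose dihedral angles are, up to sign, $2$-periodic along all parameter lines throughout the motion. As an application we prove that a smooth conjugate net with non-vanishing Gaussian curvature which is a $C^2$-limit of flexible nets is, locally on a dense open set, a Voss net or a T-net. In this sense the two families found by Sauer and Graf in 1931 are the only ones that survive refinement.
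\end{abstract}

\maketitle

\section{Introduction}

A Q-net is a polyhedral surface made of planar quadrilaterals with the combinatorics of the square grid. Think of its faces as rigid plates and of its edges as hinges. The four faces around a vertex can then move, but a net with $3\times3$ faces is in general rigid, and a larger net is more overconstrained still. Nevertheless, R.~Sauer and H.~Graf \cite{SG} found two families of flexible nets of arbitrary size, the Voss nets and the T-nets. Both are discrete models of smooth surfaces which can be bent while a conjugate net stays conjugate. Two questions arise. What are all flexible Q-nets, and which smooth shapes do they approximate?

The difficulty of the first question led M\"uller and Pottmann \cite{MP} to introduce isometric surfaces in isotropic space $I^3$, as a simplified model of the Euclidean situation. Under a convexity assumption, Pirahmad, Pottmann and Skopenkov \cite{PPS1,PPS2} showed that the flexible nets of this model fall into two classes. In the present paper we return to Euclidean space $E^3$ and answer the first question there. The answer is almost as short as in $I^3$, and we use it to treat the second question.

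\subsection{Related work}

The study of flexible $3\times3$ nets was begun by Sauer and Graf and by Kokotsakis \cite{Kok}. After partial results of Stachel \cite{Sta} and Nawratil \cite{Naw11}, Izmestiev \cite{Izm} classified them. His list has eight classes and more than twenty subclasses; see also \cite{EI}. This is the work closest to ours. We take from it the idea of comparing the complex configuration curves of the vertices, which go back to Darboux \cite{Dar} and Bricard \cite{Bri}. The reducible, linear and involutive couplings of \cite{Izm} reappear in Lemmas~\ref{lem:edge}, \ref{lem:nested} and~\ref{lem:twin}. We do not use the list itself.

A net without coplanar adjacent faces is flexible if and only if all its $3\times3$ subnets are. This was proved in \cite{INSS}, correcting a statement in \cite{SBH}. It does not say which blocks can occur together. Large flexible nets have been obtained by stitching particular blocks \cite{DVWH,HG,HHO}, as P-nets \cite{Naw24}, and from blocks of equimodular elliptic type \cite{NSRKM,NRKM}. Nawratil \cite{Naw26} classified the flexible nets with parallelogram faces and observed that among these only the T-nets have smooth counterparts. Approximate mechanisms have been computed from isotropic ones in \cite{PPS2,YWSPJ}. To our knowledge, neither a classification for arbitrary size nor a determination of the smooth limits has been available in $E^3$.

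\subsection{Contributions and overview}

In Section~\ref{sec:basics} we attach function fields to the hinges, vertices and edges of a net. In Section~\ref{sec:classes} we define three classes R, T, E and state the main result, Theorem~\ref{thm:main}: a net is flexible if and only if it satisfies a sign condition and belongs to one of these classes. The proof follows the fields along strips of faces (Sec.~\ref{sec:strips}). It turns out that outside class R a single $3\times3$ block dictates the structure of the entire net (Sec.~\ref{sec:crossing}). For nets with general vertices we express the three classes by elementary conditions on planes and angles (Sec.~\ref{sec:general}). In Section~\ref{sec:smooth} we show that smooth limits are Voss nets or T-nets, and we deduce an obstruction to turning isotropic mechanisms into Euclidean ones.

\section{Basic Concepts}
\label{sec:basics}

\subsection{Nets and their flexes}

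\begin{defn}
An \emph{$m\times n$ net}, $m,n\ge3$, is a map $F\colon\{0,\dots,m\}\times\{0,\dots,n\}\to\R^3$ whose faces are strictly convex planar quadrilaterals, no two adjacent ones being coplanar. It is \emph{flexible} if it lies in a continuous family of nets, not all congruent, with congruent corresponding faces.
\end{defn}

Self-intersections are allowed. A \emph{hinge} is an edge shared by two faces. A vertex, edge or face is \emph{inner} if it does not meet the boundary. A \emph{line} is a parameter line consisting of hinges. The lines form two families, called horizontal and vertical. We orient the faces coherently, denote by $\phi_e\in(-\pi,\pi)\setminus\{0\}$ the signed exterior dihedral angle at the hinge $e$, and set $z_e=\tan(\phi_e/2)$.

Let $v$ be an inner vertex. We write $e_1,\dots,e_4$ both for its hinges in cyclic order and for their outgoing unit vectors. Let $\alpha_k$ be the angle between $e_k$ and $e_{k+1}$. Then
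\begin{equation}
\label{eq:cos}
\begin{aligned}
\la e_{k-1},e_{k+1}\ra&=\cos\alpha_{k-1}\cos\alpha_k-\sin\alpha_{k-1}\sin\alpha_k\cos\phi_k,\\
D_k:=\det(e_{k-1},e_k,e_{k+1})&=\sin\alpha_{k-1}\sin\alpha_k\sin\phi_k\ne0.
\end{aligned}
\end{equation}
Computing $\la e_2,e_4\ra$ in two ways gives
\begin{equation}
\label{eq:affine}
\begin{gathered}
\cos\phi_3=\rho\cos\phi_1+\kappa,\\
\rho=\frac{\sin\alpha_4\sin\alpha_1}{\sin\alpha_2\sin\alpha_3}>0,\qquad
\kappa=\frac{\cos\alpha_2\cos\alpha_3-\cos\alpha_4\cos\alpha_1}{\sin\alpha_2\sin\alpha_3}.
\end{gathered}
\end{equation}
Expressing $\la e_3,e_4\ra=\cos\alpha_3$ in terms of $z=z_1$ and $w=z_2$ gives Bricard's equation
\begin{equation}
\label{eq:bricard}
p(z)+4zw+q(z)w^2=0,\qquad p=c_{++}+c_{-+}z^2,\quad q=c_{+-}+c_{--}z^2,
\end{equation}
where $c_{\pm\pm}=(\cos(\alpha_1\pm\alpha_4\pm\alpha_2)-\cos\alpha_3)/(\sin\alpha_2\sin\alpha_4)$.

The vectors $e_k$ form two non-degenerate spherical triangles with the common side $e_2e_4$. Varying this side yields the unique one-parameter flex of the four faces at $v$, and it is analytic. The relative angular velocities satisfy $\sum e_k\,d\phi_k=0$. Since $D_3e_1-D_4e_2+D_1e_3-D_2e_4=0$, we obtain
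\begin{equation}
\label{eq:omega}
\omega_v:=\frac{d\phi_1}{D_3}=-\frac{d\phi_2}{D_4}=\frac{d\phi_3}{D_1}=-\frac{d\phi_4}{D_2}.
\end{equation}
Hence each $z_k$ is a local parameter of the flex. In particular, the six faces around an inner edge always have a unique flex as well.

Passing from edge to edge through the four corners of an inner face $f$, we obtain an analytic germ $z_e\mapsto h_f(z_e)$ which fixes the given value of $z_e$. The net is flexible if and only if $h_f$ is the identity for every inner face \cite[Thm.~5]{INSS}. In that case all $z_e$ are analytic functions of one parameter $t$ with non-vanishing derivative, and $t=0$ is the given position.

\begin{defn}
A net is \emph{even} if, for every inner face, an even number of the eight hinges which meet that face in just one vertex have a negative dihedral angle.
\end{defn}

By \eqref{eq:omega}, a net is even if and only if every $h_f$ has positive derivative. So flexible nets are even.

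\begin{defn}
The line through $e_1,e_3$ is \emph{neutral} at $v$ if $(\rho,\kappa)=(1,0)$. Equivalently, $\{\alpha_4,\alpha_1\}$ equals $\{\alpha_2,\alpha_3\}$ or $\{\pi-\alpha_2,\pi-\alpha_3\}$. A vertex is \emph{general} if neither of its lines is neutral there. An inner edge $e$ is \emph{balanced} if the pairs $(\rho,\kappa)$, computed with $e_1=e$ at its two endpoints, are equal.
\end{defn}

Thus $e$ is balanced if and only if its two neighbors $e^-,e^+$ on its line satisfy $\cos\phi_{e^-}\equiv\cos\phi_{e^+}$ during the flex. In the terminology of \cite{Izm}, the general vertices are the elliptic and the conic ones.

\subsection{Joukowski functions}

We identify function fields of one variable over $\C$ with compact Riemann surfaces and use standard facts about these \cite{FK}. The compositum of two fields is written $KK'$, and $K^\iota$ is the fixed field of $\iota$. Recall that a biquadratic extension of $\C(z)$ with $b$ branch points has genus $b-3$, by the Riemann--Hurwitz formula.

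A \emph{Joukowski function} of $z$ is a function
\begin{equation*}
J(z)=(az+b/z)^{\epsilon},\qquad (a,b)\in\C^2\setminus\{0\},\quad \epsilon=\pm1.
\end{equation*}
These are exactly the odd rational functions of degree one or two. In degree two, that is for $ab\neq0$, we call $\epsilon$ the \emph{exponent}.

\begin{lem}
\label{lem:jouk}
Let $\C(z)\ne\C(w)$, and let $g$ be a Joukowski function of degree two both of $z$ and of $w$. Then $\C(z)\cap\C(w)=\C(g)$, and $\C(z,w)$ has genus one. If the two exponents agree, then $(z,w)\mapsto(-z,-w)$ is an automorphism with a fixed point.
\end{lem}
\begin{proof}
Each of the two quadratic extensions of $\C(g)$ is branched over a pair of opposite, finite, nonzero values of $g$. The pairs are different, hence disjoint. So the compositum is biquadratic with four branch points. If the exponents agree, then $w(az^2+b)=z(a'w^2+b')$. This equation has bidegree $(2,2)$ and is therefore the minimal one. It is invariant under the change of signs, and the origin is a smooth point of its zero set.
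\end{proof}

If the exponents agree, we call $\C(z),\C(w)$ a \emph{twin pair over $\C(g)$}. We call a function field with an involution $\iota$ \emph{tame} if it is rational, or if it has genus one and $\iota$ is a translation. An $\iota$-stable subfield of a tame field on which $\iota$ acts nontrivially is again tame: if it has genus one, its holomorphic differential pulls back to an $\iota$-invariant one. By Lemma~\ref{lem:jouk}, \emph{the compositum of a twin pair is not tame}.

\subsection{The fields of a vertex and of an edge}

We regard the $z_e$ as germs of functions of the flex parameter and set $K_e=\C(z_e)$. By \eqref{eq:affine}, the functions $\cos\phi_e$ along a line $\ell$ are increasing affine functions of each other. Let $x_\ell$ be one of them. Then $L_\ell:=\C(x_\ell)=\C(z_e^2)$ for every hinge $e$ of $\ell$, and
\begin{equation*}
K_e=L_\ell(\sin\phi_e),\qquad \sin^2\phi_e=S_e(x_\ell).
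\end{equation*}
Here $S_e$ is a real quadratic polynomial with \emph{one root below and one root above} the given value $x_\ell(0)$. The two roots determine the function $\cos\phi_e$.

For an inner vertex $v$, let $M_v=K_1K_2K_3K_4$. Let $L$ be the field of the line through $e_1,e_3$, and $L'$ that of the line through $e_2,e_4$.

\begin{lem}
\label{lem:vertex}
The field $M=M_v$ has the following properties.
\begin{enumerate}
\item $M=K_iK_j$ whenever $i\ne j$.
\item There is an automorphism $\iota$ of $M$ which negates all four $z_k$. It preserves $\omega_v$, and $M^\iota=LL'$.
\item If the line through $e_1$ is neutral at $v$, then $M=K_1=K_3$. Otherwise $M/L$ is biquadratic with intermediate fields $K_1,K_3,M^\iota$. The involutions $\sigma_1,\sigma_3$ with fixed fields $K_1,K_3$ then satisfy $\sigma_3=\iota\sigma_1$ and $\sigma_1^*\omega_v=-\omega_v$.
\item $M$ is tame. If $M\ne K_1$, then $M/K_1$ has two or four branch points, which form pairs of opposite finite nonzero values of $z_1$. If $M$ has genus one, then $\omega_v$ is holomorphic.
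\end{enumerate}
\end{lem}
\begin{proof}
Choose coordinates in which $e_1,e_2$ are constant and lie in the $xy$-plane.

Ad (i): The coordinates of $e_4$ lie in $K_1$ and those of $e_3$ in $K_2$. So $M=K_1K_2$ by \eqref{eq:cos}. Moreover, $e_3$ is the unique solution of the linear system
\begin{equation}
\label{eq:linear}
\la e_3,e_2\ra=\cos\alpha_2,\qquad \la e_3,e_4\ra=\cos\alpha_3,\qquad \det(e_2,e_3,e_4)=D_3,
\end{equation}
whose coefficients lie in $K_1K_3$. Hence $M=K_1K_3=L(\sqrt{S_1},\sqrt{S_3})$.

Ad (ii): Neither $S_1$ nor $S_3$ is a square, so some automorphism $\iota$ of $M/L$ negates both square roots. It maps $e_4$ to its mirror image in the $xy$-plane, and by \eqref{eq:linear} it does the same to $e_3$. By \eqref{eq:cos} it negates all $z_k$, and by \eqref{eq:omega} it preserves $\omega_v$. Equation \eqref{eq:bricard} gives $z_1z_2\in LL'$. Thus $M=LL'(z_1)$ and $M^\iota=LL'$.

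Ad (iii): We have $M=K_1$ if and only if $S_1$ and $S_3$ have the same roots, that is, $\cos\phi_1\equiv\cos\phi_3$. Otherwise $\sigma_1$ fixes $\sin\phi_1$ and negates $\sin\phi_3$, and $\sigma_3$ does the opposite.

Ad (iv): We may assume $M\ne K_1$. Put $y=(1+z_1^2)\sin\phi_3$. By \eqref{eq:affine}, $y^2$ is an even polynomial in $z_1$ of degree at most four. We have $M=\C(z_1,y)$, and $\omega_v$ is a constant multiple of $dz_1/y$. If the genus is one, this differential is holomorphic. As $\iota$ preserves it, $\iota$ is a translation.
\end{proof}

Consequently, the relation between $z=z_1$ and $w=z_2$ has one of three forms. If both lines are neutral, it is $w=az^{\pm1}$. If just one is neutral, say that of $z$, then $w$ is a Joukowski function of $z$ of degree two. At a general vertex, \eqref{eq:bricard} is irreducible of bidegree $(2,2)$.

For an inner edge $e$ with endpoints $v,v'$ we set $N_e=M_vM_{v'}$. The next lemma uses that the net is real.

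\begin{lem}
\label{lem:edge}
The involutions $\iota$ of $M_v$ and $M_{v'}$ extend to a common automorphism $\iota$ of $N_e$. The edge $e$ is balanced if and only if $M_v=M_{v'}$.
\end{lem}
\begin{proof}
Let $e^-,e,e^+$ be consecutive on the line $\ell$. Then $N_e$ is generated over $L_\ell$ by the square roots of $S_{e^-},S_e,S_{e^+}$. A product of an odd number of these polynomials has an odd number of roots below $x_\ell(0)$, counted with multiplicity. It is therefore not a square. By Kummer theory, some automorphism over $L_\ell$ negates all three square roots.

The same count shows that $S_{e^-}$ is never equal to $1$ or to $S_eS_{e^+}$ modulo squares. So if $M_v=M_{v'}$, then either both fields equal $K_e$ or $S_{e^-}S_{e^+}$ is a square. In both cases $S_{e^-}$ and $S_{e^+}$ have the same roots, so $e$ is balanced. The converse is clear.
\end{proof}

\section{The Three Classes of Flexible Nets}
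\label{sec:classes}

We say that functions or differentials attached to hinges at $v$ \emph{agree at $v$} if they coincide during the flex of the four faces around $v$. This does not presuppose that the net is flexible.

\begin{defn}
\label{defn:classes}
A net belongs to class R, T or E if it satisfies the respective condition.
\begin{enumerate}
\item[(R)] Possibly after exchanging the two families of lines, the following holds for every inner face. Let $z,w$ be the variables of its two vertical edges, in a suitable order. Then the flexes around its two horizontal edges impose the same relation $w=J(z)$, where $J$ is a Joukowski function.
\item[(T)] For every inner face, its four edges carry Joukowski functions $J_e(z_e)$ which agree at its four vertices.
\item[(E)] The hinges carry quadratic differentials $d\phi_e^2/P_e(\cos\phi_e)$ which agree at all inner vertices. Here $P_e$ is a complex polynomial of degree at most two, and $P_e(\cos\phi_e)\ne0$ in the given position.
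\end{enumerate}
\end{defn}

\begin{thm}[Classification]
\label{thm:main}
An $m\times n$ net in $E^3$ is flexible if and only if it is even and belongs to at least one of the classes \textup{R}, \textup{T}, \textup{E}.
\end{thm}

\begin{rem}
All three conditions amount to comparing coefficients in the three forms of the relation between $z$ and $w$. We carry this out for general vertices in Section~\ref{sec:general}.

Class R extends the linear compounds of \cite{Izm} and contains the Voss nets. Class T extends the T-nets. Class E extends the equimodular type. In it all hinges obey equations $(dz_e/d\tau)^2=A_ez_e^4+B_ez_e^2+C_e$ in a common time $\tau$, so the motion is given by Jacobi elliptic functions or their degenerations. The classes overlap. The point of the theorem is that one and the same condition holds on the whole net.
\end{rem}

\begin{proof}[Proof of sufficiency]
In class R, the germ $h_f$ is clearly the identity. In class T we have $J_e\circ h_f=J_e$, so $h_f(z)=z$ or $h_f(z)=b/(az)$. The second map has derivative $-1$ at its fixed points, which is impossible in an even net. In class E, the germ $h_f$ preserves a non-vanishing quadratic differential $d\tau^2$. Its derivative is positive, so it preserves $d\tau$. Having a fixed point, it is the identity.
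\end{proof}

Necessity is proved in the next two sections.

\section{Strips}
\label{sec:strips}

A \emph{strip} is the row or column of faces between two consecutive lines. The two hinges of a face which lie on these lines are its \emph{rails}. The inner edges which separate consecutive faces of the strip are its \emph{rungs}.

Let $e$ be a rung with endpoints $v,v'$. We denote by $U,U'$ the fields of the rails on one side of $e$ and by $V,V'$ those on the other side, where $U,V$ belong to $v$. Thus
\begin{equation*}
M_v=K_eU=K_eV,\qquad M_{v'}=K_eU'=K_eV'.
\end{equation*}
If $M_v\ne U$, we write $\sigma_U$ for the involution of $M_v$ with fixed field $U$. Two fields are \emph{nested} if one contains the other.

\begin{lem}
\label{lem:nested}
Suppose that $U\supseteq U'$. Then $V\supseteq V'$. Moreover, $e$ is balanced or its line is neutral at $v'$. If $M_v\ne U$, then $M_{v'}\ne U'$, and $\sigma_U$ restricts to $\sigma_{U'}$.
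\end{lem}
\begin{proof}
We have $M_v\supseteq M_{v'}\supseteq K_e$, so $M_{v'}$ equals $M_v$ or $K_e$. This is the second claim. If $M_v=U$, then $V=M_v\supseteq V'$. Otherwise $\sigma_U$ fixes $U'$ and so preserves the normal extension $M_{v'}/U'$. It moves $z_e$, hence it restricts to $\sigma_{U'}$. By Lemma~\ref{lem:edge}, $\sigma_V=\iota\sigma_U$ restricts to $\iota\sigma_{U'}=\sigma_{V'}$. Therefore $V'\subseteq V$.
\end{proof}

So the rail fields are nested either for all faces of a strip or for none. We call the strip \emph{nested} or \emph{free} accordingly.

\begin{lem}
\label{lem:twin}
Let $e$ be a rung of a free strip with $K_e\not\subseteq UU'$. Then $U,U'$ is a twin pair over a field $\C(g)$, and $g$ is a Joukowski function of $z_e$ of degree two with the opposite exponent. Furthermore, $V,V'$ is a twin pair over a field $\C(\bar g)$ with $\C(\bar g^2)=\C(g^2)$.
\end{lem}
\begin{proof}
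The field $N_e=UU'(z_e)$ is quadratic over $UU'$. Let $\sigma$ be its involution. It preserves the normal extensions $M_v/U$ and $M_{v'}/U'$ and moves $z_e$, so it restricts to $\sigma_U$ and $\sigma_{U'}$. If $M_v,M_{v'}$ were nested, so would be their fixed fields $U,U'$. Hence they are distinct quadratic extensions of $K_e$, and $\sigma$ preserves $K_e=M_v\cap M_{v'}$.

The field $G=K_e^\sigma=K_e\cap U$ is $\iota$-stable and has index two in each of $K_e,U,U'$. If $\iota$ were trivial on $G$, then $\sigma=\iota$ on $K_e$. Then $\sigma_V=\iota\sigma_U$ would fix $K_eV=M_v$, which is absurd. By L\"uroth's theorem we can therefore write $G=\C(g)$ with $\iota g=-g$. This $g$ is a Joukowski function of degree two of each of the three hinge variables. The fields $K_eU$ and $K_eU'$ are tame, so neither $K_e,U$ nor $K_e,U'$ is a twin pair. Thus the exponents for both rails are opposite to the one for $e$.

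Finally, $\iota\sigma$ fixes $VV'$ and moves $z_e$. So $K_e\not\subseteq VV'$, and the same argument applies on the other side, with $\C(\bar g)=K_e^{\iota\sigma}$. Both $\C(g^2)$ and $\C(\bar g^2)$ are the subfield of $K_e$ fixed by $\iota$ and $\sigma$.
\end{proof}

\begin{lem}
\label{lem:twinstrip}
Suppose that the rail fields of one face of a strip form a twin pair over $\C(g)$. Then those of every face $f$ of the strip form a twin pair over a field $\C(g_f)$ with $\C(g_f^2)=\C(g^2)$. The field of each rung of $f$ contains $\C(g_f)$ with index at most two.
\end{lem}
\begin{proof}
The strip is free. Let $U,U'$ be a twin pair and $e$ an adjacent rung. If $K_e\not\subseteq UU'$, we apply Lemma~\ref{lem:twin}. Otherwise $U\subseteq M_v\subseteq UU'$. The field $M_v$ is tame, while the quadratic extension $UU'$ of $U$ is not. So $M_v=U$, and likewise $M_{v'}=U'$. It follows that $V=U$, $V'=U'$ and $K_e\subseteq U\cap U'$. Since $[M_v:K_e]\le2$, we get
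\begin{equation}
\label{eq:low}
K_e=U\cap U'.
\end{equation}
In both cases we can proceed to the next face.
\end{proof}

\section{Proof of the Classification}
\label{sec:crossing}

In this section the net is flexible. Let $\FF$ be the field generated by all $z_e$. The \emph{degree} $[\FF:K_e]=\frac12[\FF:L_\ell]$ depends only on the line $\ell$ of $e$. By Lemma~\ref{lem:vertex}, the degrees of two crossing lines have ratio $1$, $2$ or $\frac12$. If they differ, the line of smaller degree is neutral at the crossing.

\subsection{The crossing of two free strips}

\begin{prop}
\label{prop:crossing}
Let a free row and a free column cross in the face $f_0$, and let $K_1,\dots,K_4$ be the fields of the edges of $f_0$ in cyclic order. Then one of the following holds.
\begin{enumerate}
\item[(a)] $K_1,K_3$ and $K_2,K_4$ are twin pairs over the same field.
\item[(b)] $K_1K_3=K_2K_4=M_v$ for some vertex $v$ of $f_0$.
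\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that one of the four fields is not contained in the compositum of its neighbors, say $K_2\not\subseteq K_1K_3$. By Lemma~\ref{lem:twin}, $K_1,K_3$ is a twin pair over a field $\C(g)\subset K_2$. If $K_4\subseteq K_1K_3$, then \eqref{eq:low} gives $K_4=\C(g)\subset K_2$, which contradicts freeness. So Lemma~\ref{lem:twin} applies to $K_4$ too. The exponents for $K_2$ and $K_4$ agree, and (a) holds.

Otherwise $N:=K_1K_3=K_2K_4$ equals $N_e$ for each edge $e$ of $f_0$. The involutions which Lemma~\ref{lem:edge} provides for the second and the fourth edge both negate $z_1$ and $z_3$. Hence they coincide, and we obtain an involution $\iota$ of $N$ which negates all four variables.

Assume that (b) fails. For each edge $e=vv'$ of $f_0$, the fields $M_v,M_{v'}$ are then distinct quadratic extensions of $K_e$, and $N/K_e$ is biquadratic. In particular, all four vertices are general. Let $a_v$ be the involution of $N$ with fixed field $M_v$. The four $a_v$ are distinct, since any two vertex fields generate $N$, and they commute with $\iota$. For an edge $e=vv'$, the involution $a_{v'}$ commutes with $a_v$ and induces on $M_v$ the involution over $K_e$. Thus $a_{v'}^*\omega_v=-\omega_v$. By Lemma~\ref{lem:vertex}(iv), $N/K_e$ has $4$, $6$ or $8$ branch points. So the genus $\gamma$ of $N$ is $1$, $3$ or $5$.

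\emph{Case $\gamma=1$.} Since $K_e$ is rational, not all $a_v$ are translations. Let $a_v$ be $u\mapsto-u$ in a uniformizing coordinate. An involution which commutes with $a_v$ has the form $u\mapsto\pm u+c$ with $2c=0$. These maps induce a group of order four on $M_v$. This group contains $\iota$ and the involutions over the two edges of $f_0$ at $v$. By Lemma~\ref{lem:vertex}(iii) it contains all four involutions $\sigma_k$ of the vertex $v$. These are distinct by Lemma~\ref{lem:vertex}(i), a contradiction.

\emph{Case $\gamma\in\{3,5\}$.} A hyperelliptic involution is unique. So at most one $M_v$ is rational, and the others have genus one. As $\iota$ acts freely on these, it acts freely on $N$. Hence the $\iota$-invariant holomorphic differentials on $N$ form a space of dimension $(\gamma+1)/2$.

If $M_v$ has genus one, then $\omega_v$ lies in this space. With respect to the natural Hermitian product on all holomorphic differentials of $N$, the map $a_v^*$ is the unitary involution with fixed space $\C\omega_v$. Automorphisms act faithfully on holomorphic differentials in genus at least two. So the forms $\omega_v$ of opposite vertices are not proportional. Those of adjacent vertices are orthogonal, being eigenvectors of $a_v^*$ for different eigenvalues. Consequently, the forms $\omega_v$ of the vertices of genus one are linearly independent.

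If there are four such vertices, this contradicts $(\gamma+1)/2\le3$. If there are three, take an edge $e$ at the rational vertex. Then $N/K_e$ has at most six branch points. So $\gamma=3$ and $(\gamma+1)/2=2$, again a contradiction.
\end{proof}

To spread information from $f_0$ over the net we use the following \emph{sweeping argument}. Consider a property of hinges which passes from two consecutive hinges at an inner vertex to all four. If it holds at all inner vertices of one horizontal and one vertical line, then it holds for all hinges. This follows by induction in each of the four quadrants.

\subsection{Nets of class T}

\begin{prop}
\label{prop:T}
In case \textup{(a)} the net belongs to class \textup{T}.
\end{prop}
\begin{proof}
Let $\C(g)$ be the common field and $s=g^2$. Every line $\ell$ contains a rung of one of the two strips through $f_0$. By Lemma~\ref{lem:twinstrip}, passing to fixed fields of $\iota$, the field $L_\ell$ contains $\C(s)$ with index at most two. Write $L_\ell=\C(s,r_\ell)$ with $0\ne r_\ell^2\in\C(s)$. For any face $f$ put
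\begin{equation*}
y_f=g\prod r_\ell,
\end{equation*}
where the product runs over the lines which separate $f$ from $f_0$. Then $y_f^2\in\C(s)$. We claim that
\begin{equation}
\label{eq:kummer}
K_e=L_\ell(y_f)\quad\text{for every hinge $e\subset\ell$ of every face $f$.}
\end{equation}
For a given hinge it does not matter which of its two faces is used. The claim holds for the edges of $f_0$.

Suppose that it holds for two consecutive hinges $e_1\subset\ell$ and $e_2\subset\ell'$ at a vertex $v$, and let $f$ be the face between them. Then $M_v=K_1(r_{\ell'})$. The element $y_fr_{\ell'}$ is negated by $\iota$, and its square lies in $L_\ell$. By Lemma~\ref{lem:vertex}(iii), it generates $K_1$ or $K_3$ over $L_\ell$. If it generates $K_1$, then $r_{\ell'}\in K_1$, and so $M_v=K_1=K_3$. In either case \eqref{eq:kummer} holds for $e_3$, and by symmetry for $e_4$.

Next, suppose that the claim holds for the rails of a face $f$ of one of the two strips. Then $y_f$ lies in $U\cap U'=\C(g_f)$ and is negated by $\iota$. By Lemma~\ref{lem:twinstrip} it lies in the field of the next rung, so \eqref{eq:kummer} holds for that rung. By the previous paragraph it holds at both endpoints of the rung, hence for the next rails. So the claim holds along both strips, and the sweeping argument proves it everywhere.

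Now let $f$ be an inner face. By \eqref{eq:kummer}, the field $\C(s,y_f)$ has index at most two in each of the four edge fields. Each of the maps $z_e\mapsto-z_e$ induces on it the involution $y_f\mapsto-y_f$ over $\C(s)$. The field is rational, so it has a generator which this involution negates. That generator is a Joukowski function of each of the four $z_e$.
\end{proof}

\subsection{Nets of class E}

\begin{prop}
\label{prop:E}
In case \textup{(b)} the net belongs to class \textup{E}.
\end{prop}
\begin{proof}
Let $N=K_1K_3=K_2K_4=M_{v_0}$. This field is tame.

\emph{Step 1: Every $z_e$ lies in $N$ and is negated by $\iota$.} This holds for the edges of $f_0$. By Lemma~\ref{lem:vertex} it passes from two consecutive hinges at a vertex to all four. Suppose that it holds for the rails of a face of one of the two free strips. Then $UU'\subseteq N$ is tame, so $U,U'$ is not a twin pair. By Lemma~\ref{lem:twin}, the next rung satisfies $K_e\subseteq UU'$. Thus $N_e=UU'$, and by Lemma~\ref{lem:edge} the property holds at both endpoints of $e$. The sweeping argument finishes this step. In particular $\FF=N$.

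Both lines through $v_0$ have degree two, since degree one would make one of the strips nested. Every line crosses one of them and so has degree $1$, $2$ or $4$.

If $N$ has genus one, let $d\tau$ be a nonzero holomorphic differential. If $N$ is rational, write $N=\C(\xi)$ with $\iota\xi=-\xi$ and let $d\tau=d\xi/\xi$. In both cases $d/d\tau$ is an $\iota$-invariant holomorphic vector field, which we denote by a dot. It can vanish only at fixed points of $\iota$. There all $z_e$ are $0$ or $\infty$, so it does not vanish in the given position.

\emph{Step 2: Every line has a hinge for which $\dot z_e^2$ is a polynomial in $z_e$ of degree at most four.} First let the degree of the line be at most two. In genus one, the claim is the differential equation of an elliptic function of order two. In genus zero we have $z_e=(a\xi+b/\xi)^{\pm1}$, so that $\dot z_e^2=z_e^2-4ab$ or $\dot z_e^2=z_e^2-4abz_e^4$.

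Now let the degree be four. The line contains a rung $e=vv'$ of one of the two free strips. We may assume that $v$ lies on the side of this strip which passes through $v_0$. Then $U$ has degree two, so $M_v=U$ is quadratic over $K_e$. Since $U'\not\subseteq U$, the field $M_{v'}$ is a different quadratic extension of $K_e$. Hence $N=M_vM_{v'}$ is biquadratic over $K_e$.

If $N$ were rational, then $M_v$ and $M_{v'}$ would have generators negated by $\iota$, and Lemma~\ref{lem:jouk} would give genus one. So $N$ has genus one, and the Galois group of $N/K_e$ contains a nontrivial translation. The quotient by this translation has genus one and carries $d\tau$. On it $z_e$ is an elliptic function of order two, and the claim follows.

\emph{Step 3.} The polynomial in Step 2 is even, by $\iota$-invariance. Therefore $\dot\phi_e^2=4\dot z_e^2/(1+z_e^2)^2$ is a polynomial of degree at most two in $\cos\phi_e$. It follows that
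\begin{equation}
\label{eq:quartic}
\dot x_\ell^2=Q_\ell(x_\ell),\qquad Q_\ell\ne0,\quad \deg Q_\ell\le4.
\end{equation}
Let $e$ now be any hinge of $\ell$ and $c$ a root of $S_e$. Since $S_e(x_\ell)$ is a square in $N$, every zero of $x_\ell-c$ has even order. So $\dot x_\ell$ vanishes there, and $Q_\ell(c)=0$. Thus $S_e$ divides $Q_\ell$. As $\dot\phi_e^2$ is a constant multiple of $Q_\ell/S_e$, it is a polynomial $P_e$ of degree at most two in $\cos\phi_e$. It does not vanish in the given position, where $\phi_e$ is a local parameter. All differentials $d\phi_e^2/P_e(\cos\phi_e)$ are equal to $d\tau^2$.
\end{proof}

\subsection{Nets of class R}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
A flexible net is even. If it has a free row and a free column, it belongs to class T or E by Propositions~\ref{prop:crossing}--\ref{prop:E}. So we may assume that all columns are nested. In each inner face, the variable of one vertical edge is then a rational function of the variable of the other. This function is odd by Lemma~\ref{lem:edge}, and its degree is $1$, $2$ or $4$. If degree four does not occur, the net belongs to class R.

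Suppose that degree four occurs in some column. Consider any inner face of this column, with rail fields $U\supset U'$ and rungs $e,e'$. Comparing the degrees of the lines, we see that $K_e$ and $K_{e'}$ lie strictly between $U'$ and $U$. Their compositum is rational, so $K_e=K_{e'}$ by Lemma~\ref{lem:jouk}. By Lemma~\ref{lem:nested}, the two rail fields then coincide in every face of every row. After exchanging the two families, the net belongs to class R.
\end{proof}

\section{Nets with General Vertices}
\label{sec:general}

We now translate the three classes into elementary geometry. A vertex is \emph{orthodiagonal} if the planes $\myspan(e_1,e_3)$ and $\myspan(e_2,e_4)$ are orthogonal. A direct computation gives
\begin{equation*}
c_{++}c_{--}-c_{-+}c_{+-}
=\frac{4(\cos\alpha_1\cos\alpha_3-\cos\alpha_2\cos\alpha_4)}{\sin\alpha_2\sin\alpha_4}
=\frac{4\la e_1\times e_3,e_2\times e_4\ra}{\sin\alpha_2\sin\alpha_4}.
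\end{equation*}
So a vertex is orthodiagonal if and only if $p$ and $q$ in \eqref{eq:bricard} are linearly dependent.

\begin{defn}
A net is a \emph{T-net} if all its lines are planar and the planes of crossing lines are orthogonal. An inner edge $e$ with general endpoints is \emph{linear} if the equations \eqref{eq:bricard} at the two corners of an adjacent face, written with $z=z_e$, have coefficients $(p,q)$ and $(\bar p,\bar q)$ with
\begin{equation*}
(\bar p,\bar q)=(cp,q/c)\quad\text{or}\quad(\bar p,\bar q)=(cq,p/c)
\end{equation*}
for a constant $c\neq0$.
\end{defn}

Linearity means that the two rail variables satisfy $\bar w=cw^{\pm1}$, that is, $U=U'$. By Lemma~\ref{lem:nested} this does not depend on the side of $e$, and linear edges are balanced.

\begin{lem}
\label{lem:planes}
Let $e=vv'$ be an inner edge such that the lines crossing it at $v$ and $v'$ are not neutral there.
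\begin{enumerate}
\item The edge $e$ is coplanar with its two neighbors on its line if and only if $\sigma_Uz_e$ and $\sigma_{U'}z_e$ have the same value in the given position.
\item In a flexible net of class \textup{T} this is the case, and $v,v'$ are orthodiagonal.
\end{enumerate}
\end{lem}
\begin{proof}
Ad (i): Let $e=e_1$ and $U=K_2$ at $v$, and use the coordinates from Lemma~\ref{lem:vertex}. Then $\sigma_U$ fixes $e_1,e_2,e_3$ and negates $D_4$. So it replaces $e_4$ by its mirror image in the plane $\Pi=\myspan(e_1,e_3)$. Parametrize the half-planes bounded by the straight line through $e$ by the variable $z_e$. The reflection in $\Pi$ maps the half-plane $z_e$ to the half-plane $\sigma_Uz_e$, and this property determines $\Pi$. The same holds at $v'$.

Ad (ii): Let $U,U'$ belong to an inner face at $e$, and let $g$ be the common value of the four Joukowski functions of this face. The involution $\sigma_U$ fixes $g$ and moves $z_e$. Hence $g=(az_e+b/z_e)^{\pm1}$ with $ab\ne0$, and $\sigma_Uz_e=b/(az_e)$. The same formula holds for $\sigma_{U'}$, so (i) applies. Moreover, $z_e$ and $\sigma_Uz_e$ are the two roots of \eqref{eq:bricard} as an equation in $z$. Their product $(c_{++}+c_{+-}w^2)/(c_{-+}+c_{--}w^2)$ is constant, so $p$ and $q$ are linearly dependent.
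\end{proof}

\begin{thm}
\label{thm:general}
A net whose inner vertices are all general is flexible if and only if it is even and at least one of the following holds.
\begin{enumerate}
\item[\textup{(R)}] All horizontal inner edges are linear, or all vertical ones are.
\item[\textup{(T)}] The net is a T-net.
\item[\textup{(E)}] All inner edges are balanced.
\end{enumerate}
\end{thm}
\begin{proof}
Let the net be flexible, and apply Theorem~\ref{thm:main}. All lines have the same degree. So in class R every $J$ has degree one, which gives (R). In class T, Lemma~\ref{lem:planes}(ii) gives (T).

In class E, denote the common differential by $d\tau^2$. Then \eqref{eq:quartic} holds, and $Q_\ell$ is a constant multiple of $S_eP_e$ for each hinge $e$ of $\ell$. At a vertex $v$ on $\ell$, the function $\omega_v^2/d\tau^2$ is a constant multiple of $Q_\ell/(S_1S_3)$. Since $S_1,S_3$ are non-proportional divisors of $Q_\ell$, this function has degree at most one in $x_\ell$. The same is true for the other line through $v$. If the function were not constant, it would generate both $L$ and $L'$. Then $M_v^\iota=L$, which is impossible at a general vertex. So $Q_\ell$ is proportional to $S_1S_3$ at every vertex of $\ell$. Hence $S_{e^-}$ and $S_{e^+}$ are proportional for every inner edge, which is (E).

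Conversely, let the net be even. If (R) holds, then $h_f(z)=cz^{\pm1}$. This map has a fixed point with positive derivative and is therefore the identity.

If (T) holds, each equation \eqref{eq:bricard} takes the form $(z+\lambda/z)(w+\mu/w)=\mathrm{const}\ne0$, and $\sigma_2z=\lambda/z$. By Lemma~\ref{lem:planes}(i), the two corners at an edge of an inner face give the same $\lambda$. So the four edges carry Joukowski functions $g_k$ with constant products $g_kg_{k+1}$. Scale $g_1,1/g_2,g_3,1/g_4$ so that they equal $1$ in the given position. Then they agree at all four vertices, and Theorem~\ref{thm:main} applies.

If (E) holds, go around an inner face, starting with the variable $z_1$ of an edge. This produces germs $z_2,z_3,z_4$, then $z_5=h_f(z_1)$, and then $z_6$, which arises from $z_5$ as $z_2$ does from $z_1$. By Lemma~\ref{lem:edge}, all fields $\C(z_k,z_{k+1})$ are equal to one tame field, with the same $\iota$. So $(z_1,z_2)\mapsto(z_5,z_6)$ is an automorphism of this field. It commutes with $\iota$ and fixes the point of the given position. In genus one it therefore has finite order. In genus zero it also permutes the two fixed points of $\iota$, so its square is the identity. An automorphism of finite order with positive derivative at a fixed point is the identity.
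\end{proof}

\begin{cor}
If a flexible net with general vertices is not a T-net, then $|\phi_e|$ is $2$-periodic along every line of one family, throughout the flex.
\end{cor}

\begin{rem}
For elliptic vertices, balancedness corresponds to the conditions on moduli and amplitudes in \cite{Izm}, which are written as equalities of sine ratios in \cite{NRKM}. Those papers need a further condition on phase shifts. Here it is replaced by the existence of one even position. This resembles Tachi's criterion for flat-foldable meshes \cite{Tac}. Conditions (R) and (E) are Euclidean analogues of the isotropic classes (i) and (ii) of \cite{PPS2}.
\end{rem}

\section{Smooth Limits}
\label{sec:smooth}

Let $X(u_1,u_2)$ be a smooth regular conjugate net with non-vanishing Gaussian curvature, defined on a closed rectangle $\Omega$. It is a \emph{Voss net} if all parameter curves are geodesics. It is a \emph{T-net} if they are planar and the planes of the two families are orthogonal; see \cite{SG,IRT}. The smooth nets which can be bent while staying conjugate form a much larger class, governed by Bianchi's integrable system (see \cite{SBH}). We show that the additional ones cannot be approximated by mechanisms. Vertices of all types are allowed in this section.

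\begin{defn}
The net $X$ is a \emph{$C^2$-limit of flexible nets} if there are flexible nets $F^\nu$, indexed by $\Omega\cap\varepsilon_\nu\Z^2$ with $\varepsilon_\nu\to0$, such that $F^\nu$ and its first and second difference quotients converge uniformly to $X$ and its corresponding derivatives.
\end{defn}

Let $T_i$ be the unit tangent of the $u_i$-curves and $T_i'=\partial T_i/\partial u_i$. We call the $u_1$-direction horizontal. Both $T_i'$ have nonzero normal component, because the net is conjugate and the Gaussian curvature does not vanish. The geodesic curvature of a $u_i$-curve vanishes exactly where $T_i'$ is normal to the surface.

\begin{lem}
\label{lem:limit}
Suppose that for infinitely many $\nu$ there are two distinct hinges $e,e'$ on one horizontal line of $F^\nu$, at most four steps apart, with $\cos\phi_e\equiv\cos\phi_{e'}$ during the flex. If their parameters converge to a point of $\Omega$, then at this point $T_2'$ is normal to the surface and $\la T_1,T_2\ra\la T_1',T_2\ra=0$.
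\end{lem}
\begin{proof}
At each vertex let $e_1,e_2$ point in the positive parameter directions. Then $e_1,-e_3\to T_1$ and $e_2,-e_4\to T_2$. Moreover, $(e_1+e_3)/\varepsilon\to T_1'$ and $(e_2+e_4)/\varepsilon\to T_2'$, all uniformly. Put $\mu=|D_1/D_3|=\rho\,|\sin\phi_1/\sin\phi_3|$. From
\begin{gather*}
\rho^2=\frac{(1-\la e_1,e_2\ra^2)(1-\la e_1,e_4\ra^2)}{(1-\la e_3,e_2\ra^2)(1-\la e_3,e_4\ra^2)},\\
D_1=\det(e_2+e_4,e_1,e_2),\qquad D_1-D_3=\det(e_2+e_4,e_1+e_3,e_2)
\end{gather*}
we obtain the uniform limits
\begin{equation*}
\frac{\log\rho}{\varepsilon}\to-\frac{2\la T_1,T_2\ra\la T_1',T_2\ra}{1-\la T_1,T_2\ra^2},
\qquad
\frac{\log\mu}{\varepsilon}\to\frac{\det(T_2',T_1',T_2)}{\det(T_2',T_1,T_2)}.
\end{equation*}
By \eqref{eq:affine} and the hypothesis, the products of $\rho$ and of $\mu$ over the vertices between $e$ and $e'$ equal $1$. So both limits vanish at the point in question.

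The vanishing of the second gives $T_2'\in\myspan(T_1',T_2)$. The vanishing of the first leaves two cases. If $\la T_1',T_2\ra=0$, then $T_1'$ is normal, and so is $T_2'$ since $T_2'\perp T_2$. If $\la T_1,T_2\ra=0$, then $T_1$ is orthogonal to $T_1'$ and $T_2$, hence to $T_2'$. Again $T_2'$ is normal.
\end{proof}

\begin{thm}[Smooth limits]
\label{thm:smooth}
Let $X$ be a $C^2$-limit of flexible nets. Then every interior point of $\Omega$ at which one of the parameter curves has nonzero geodesic curvature has a neighborhood on which $X$ is a T-net. In particular, on a dense open set $X$ is locally a Voss net or a T-net. If $X$ is real analytic, it is a Voss net or a T-net on all of $\Omega$.
\end{thm}
\begin{proof}
Shrink $\Omega$ to a small rectangle around the point on which, say, $\la T_1',T_2\ra\ne0$, and restrict the nets to it. We apply Lemma~\ref{lem:limit} with the two directions exchanged. By compactness, the following holds for large $\nu$:
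\begin{enumerate}
\item[$(*)$] any five consecutive hinges of a vertical line have five different functions $\cos\phi_e$.
\end{enumerate}
In particular, vertical lines are nowhere neutral and have no balanced edges. By Theorem~\ref{thm:main} we may pass to a subsequence for which one of the following cases always occurs.

\emph{Class E.} On a vertical line all $S_e$ divide one nonzero polynomial of degree at most four. Each $S_e$ has one root on either side of $x_\ell(0)$. This leaves at most four possible pairs of roots, which contradicts $(*)$.

\emph{Class R with nested rows.} By Lemma~\ref{lem:nested}, each vertical inner edge is balanced or has an endpoint where its line is neutral. This contradicts $(*)$ too.

\emph{Class R with nested columns.} Now each horizontal inner edge is balanced or has an endpoint where its line is neutral. By Lemma~\ref{lem:limit}, $T_2'$ is normal and $\la T_1,T_2\ra=0$ everywhere. Hence $\partial T_1/\partial u_2$ is orthogonal to $T_1$ and $T_2$. By conjugacy it is tangent, so it vanishes. Each $u_2$-curve thus lies in a plane orthogonal to the vector $T_1$, which is constant along it. By the last claim of Lemma~\ref{lem:nested} and by Lemma~\ref{lem:planes}(i), the horizontal lines of $F^\nu$ are planar. So the $u_1$-curves are planar. Their planes contain $T_1$, and therefore $X$ is a T-net.

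\emph{Class T.} By Lemma~\ref{lem:planes}(ii), the horizontal lines are planar and all inner vertices are orthodiagonal. The proof of that lemma also shows that the Joukowski functions of the horizontal edges have degree two. Consider a vertical edge $e$ of an inner face. If its Joukowski function has degree two as well, then the lines around the face have equal degrees, so both endpoints of $e$ are general. By Lemma~\ref{lem:planes}(ii), $e$ is then coplanar with its two neighbors.

Otherwise, at both endpoints of $e$ the horizontal line is neutral and the vertical one is not. This means $(\alpha_1,\alpha_4)=(\alpha_2,\alpha_3)$ or $(\alpha_1,\alpha_4)=(\pi-\alpha_2,\pi-\alpha_3)$. So $e_3$ or $-e_3$ is the mirror image of $e_1$ in $\myspan(e_2,e_4)$, and this plane is one of the two bisector planes of the faces at $e$. The planes obtained at the two endpoints are therefore equal or orthogonal. Both are uniformly close to $\myspan(T_2,T_2')$, so they are equal for large $\nu$.

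Thus $F^\nu$ is a T-net. Its planes converge to the osculating planes of the parameter curves, and $X$ is a T-net.

The last claim follows because the vanishing of the torsions and the orthogonality of the osculating planes are analytic identities.
\end{proof}

The theorem restricts the passage from $I^3$ to $E^3$ proposed in \cite{MP}. A smooth \emph{isotropic Voss net} is a conjugate net without vertical tangent planes whose parameter curves lie in vertical planes. The discrete versions of these nets are always flexible in $I^3$ \cite{MP}.

\begin{cor}
If an isotropic Voss net with non-vanishing Gaussian curvature is a $C^2$-limit of Euclidean flexible nets, then its top view is an orthogonal grid of straight lines.
\end{cor}
\begin{proof}
Where both Euclidean geodesic curvatures vanish, the normal lies in two distinct vertical planes and so is vertical. Such points are isolated, since the Gauss map is a local diffeomorphism. At all other interior points the two vertical planes are orthogonal, by Theorem~\ref{thm:smooth}. By continuity they are orthogonal everywhere.
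\end{proof}

\section{Conclusion and Future Research}

Flexible Q-nets in $E^3$ fall into three classes, whatever their size, and their smooth limits are the classical ones. For general vertices, every mechanism other than a T-net has $2$-periodic dihedral angles, up to sign, along one family of lines. Several questions remain open.

\begin{enumerate}
\item Like the classification in \cite{Izm}, ours is given by equations. For design one would also like to parametrize their real solutions, in particular for balanced nets.
\item M\"uller and Pottmann \cite{MP} ask which meshes are flexible both in $I^3$ and in $E^3$. For the dual-convex nets of \cite{PPS2} this is now the intersection of two known lists. We have not described that intersection geometrically.
\item Theorem~\ref{thm:smooth} assumes that second differences converge. Under uniform convergence alone, corrugated nets can approximate further shapes, and it would be useful to know which.
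\item For skew faces the mirror involutions of adjacent vertices need not agree, so Lemma~\ref{lem:edge} is not available. The $3\times3$ case is studied in \cite{LOM,Liu}. Larger nets with skew faces are not covered by our method.
\end{enumerate}

\end{document}
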